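\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Spectrality of Sierpinski-type measures]{A short proof of the
spectrality criterion for generalized Sierpinski-type self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{M,D}$ be the planar self-affine measure determined by an expanding
matrix $M\in M_2(\Z)$ with $\det(M)\in3\Z$ and a set $D$ of three
non-collinear integer digits. Liu, Zhang, Wang and Chen showed that
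$\mu_{M,D}$ is spectral exactly when $(M,D)$ becomes admissible after a linear
change of coordinates. We give a short, self-contained proof of their theorem.
Both properties turn out to mean that the transpose of $M$ sends some zero of
the mask polynomial into the lattice dual to the digits. The Cayley--Hamilton
identity replaces the normal forms and the classification of $M$ modulo $3$,
and a spectrum is constructed directly.
\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is
\emph{spectral} if $L^2(\mu)$ has an orthonormal basis
$\{e_\lambda:\lambda\in\Lambda\}$, where $e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}$.
Such a set $\Lambda$ is a \emph{spectrum}. If the $e_\lambda$ are only known to
be mutually orthogonal, $\Lambda$ is an \emph{orthogonal set}. The subject began
with Fuglede's work \cite{F} on Lebesgue measure and tilings. It reached
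fractal measures when Jorgensen and Pedersen \cite{JP} found a singular
continuous spectral measure.

Their example is self-affine. Given an expanding matrix $M$ (all eigenvalues
have modulus greater than $1$) and a finite set $D$, the \emph{self-affine
measure} $\mu_{M,D}$ is the unique compactly supported probability measure with
\[
\mu_{M,D}=\frac1{\#D}\sum_{d\in D}\mu_{M,D}\circ\phi_d^{-1},
\qquad \phi_d(x)=M^{-1}(x+d);
\]
see \cite{H}. The usual source of spectra is the following condition.

\begin{de}\label{de:adm}
The pair $(M,D)$ is \emph{admissible} if $M\in M_n(\Z)$, $D\subset\Z^n$, and
there is $S\subset\Z^n$ with $\#S=\#D$ for which the matrix
$(\#D)^{-1/2}\big[e^{2\pi i\ip{M^{-1}d}{s}}\big]_{d\in D,s\in S}$ is unitary.
We then call $(M,D,S)$ a \emph{Hadamard triple}.
\end{de}

Dutkay, Haussermann and Lai \cite{DHL} proved that $\mu_{M,D}$ is spectral
whenever $(M,D)$ is admissible. We are concerned with the planar case in which
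$M\in M_2(\Z)$ and
\begin{equation}\label{eq:D}
D=\{0,\alpha,\beta\}\subset\Z^2,\qquad
q:=|\alpha_1\beta_2-\alpha_2\beta_1|\neq0 .
\end{equation}
An, He and Tao \cite{AHT} showed that admissibility is also necessary when
$\alpha,\beta$ are the standard basis vectors, and Liu and Wang \cite{LW}
extended this to $q\notin3\Z$. For $\det(M)\notin3\Z$, Chen and Liu \cite{CL}
showed that all orthogonal sets are finite. The last case was settled by Liu,
Zhang, Wang and Chen, who work under the normalization
$\gcd(\alpha_1,\alpha_2,\beta_1,\beta_2)=1$.

\begin{thm}[{\cite[Theorem 1.4]{LZWC}}]\label{th:old}
Let $M\in M_2(\Z)$ be expanding, let $D$ be as in \eqref{eq:D} and normalized
as above, and let $\det(M),q\in3\Z$. Then $\mu_{M,D}$ is spectral if and only
if $(QMQ^{-1},QD)$ is admissible for some invertible matrix $Q$. If
$2\alpha-\beta\in3\Z^2$, then $\mu_{M,D}$ is spectral if and only if it has an
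infinite orthogonal set.
\end{thm}

The arXiv version of \cite{LZWC} prints $Q\in M_2(\Z)$. This is a misprint: the
proof there uses $Q=\operatorname{diag}(1,3^{-n})$, and the statement is false
for integer $Q$ (Example \ref{ex:Q}). It is $Q^{-1}$ that can be taken
integral.

The proof in \cite{LZWC} puts $D$ in triangular form and separates two kinds
of digit sets. For each kind it goes through ten classes of matrices modulo
$3$, some of them subdivided by the power of $3$ in one entry. It also relies
on the main theorems of \cite{DHL} and \cite{LW} and on a criterion of Li
\cite{Li}. We give a proof that needs none of these. Write $M^*$ for the
transpose of $M$, and put
\[
m(x)=\frac13\sum_{d\in D}e^{2\pi i\ip{d}{x}},\qquad
Z=\{x\in\R^2:m(x)=0\},
\]
\[
\Gamma=\{x\in\R^2:\ip{\alpha}{x},\ip{\beta}{x}\in\Z\}.
\]

\begin{thm}\label{th:main}
Let $M\in M_2(\Z)$ be expanding with $\det(M)\in3\Z$, and let $D$ be as in
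\eqref{eq:D}. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\mu_{M,D}$ is spectral.
\item $M^*Z\cap\Gamma\neq\emptyset$.
\item $(QMQ^{-1},QD)$ is admissible for some $Q\in GL_2(\R)$.
\end{enumerate}
In {\rm(iii)} one can take $Q^{-1}\in M_2(\Z)$. If
$\gcd(\alpha_1,\alpha_2,\beta_1,\beta_2)=1$ and $2\alpha-\beta\in3\Z^2$, then
these conditions are also equivalent to
\begin{enumerate}[{\rm(i)}]
\item[{\rm(iv)}] $\mu_{M,D}$ has an infinite orthogonal set.
\end{enumerate}
\end{thm}

Theorem \ref{th:main} contains Theorem \ref{th:old} and makes no assumption on
$q$. Its proof uses the two lattices $\Gamma+M^*\Gamma$ and
$\Gamma\cap(M^*)^{-1}\Gamma$, both invariant under $M^*$ by the Cayley--Hamilton
theorem. If (ii) fails, the zeros of $\hat\mu_{M,D}$ take at most five values
in a quotient by the first lattice, and this rules out a spectrum. If (ii)
holds, the second lattice gives both the matrix $Q$ and a spectrum.

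The reduction to (ii) and the quotient argument are the contribution of this
paper. The other ideas have earlier sources. Lemma \ref{le:level} is a case of
a lemma of Dai, He and Lau \cite[Lemma 2.2]{DaHL}. Applying it to one of the
first two convolution factors is the idea of \cite[Theorem 4.2]{LW} and
\cite[Proposition 4.1]{LZWC}. The lattice $\Gamma\cap(M^*)^{-1}\Gamma$ is dual to
the smallest $M$-invariant lattice containing $D$, which is used in
\cite{LaW,DHL}. Our completeness proof specializes the transfer operator and
cycle method of \cite{JP,LbW,DJ}. General non-spectrality criteria were
obtained recently by Liu and Zhou \cite[Corollary 1.2]{LZ} and by Wang and Tang
\cite[Theorem 1.1]{WT}; they do not cover all the measures considered here
(Example \ref{ex:gcd}).

Section 2 fixes notation and proves that (ii) and (iii) are equivalent.
Section 3 derives (ii) from (i) and from (iv). Section 4 derives (i) from (ii)
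and closes with examples and a remark.

\section{Preliminaries}

Write $\mu=\mu_{M,D}$, $R=M^*$, $t=\operatorname{tr}(M)$ and
$\Delta=\det(M)\in3\Z$. The Cayley--Hamilton identity is
\begin{equation}\label{eq:CH}
R^2=tR-\Delta I .
\end{equation}
Let $\delta_A$ be the uniform probability measure on a finite set $A$. Then
$\mu=\delta_{M^{-1}D}*\delta_{M^{-2}D}*\cdots$, and
$\hat\mu(\xi)=\int e_\xi\,d\mu$ satisfies
\begin{equation}\label{eq:ft}
\hat\mu(\xi)=m(R^{-1}\xi)\,\hat\mu(R^{-1}\xi),\qquad
\{\hat\mu=0\}=\bigcup_{j\ge1}R^jZ .
\end{equation}
The second formula follows from the first because $\hat\mu\ne0$ near $0$. A set
$\Lambda$ is orthogonal exactly when $\hat\mu$ vanishes on
$(\Lambda-\Lambda)\setminus\{0\}$. Orthogonal sets and spectra may be translated
so as to contain $0$.

Three unit complex numbers sum to zero only if they form an equilateral
triangle. So $x\in Z$ if and only if
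$(\ip{\alpha}{x},\ip{\beta}{x})\equiv\pm(\frac13,-\frac13)\pmod{\Z^2}$. Hence,
for every $z\in Z$,
\begin{equation}\label{eq:Z}
Z=(z+\Gamma)\cup(-z+\Gamma),\qquad z\notin\Gamma,\qquad 3z\in\Gamma .
\end{equation}
Cramer's rule gives $\Z^2\subset\Gamma\subset\frac1q\Z^2$, so
$Z\subset\frac1{3q}\Z^2$. The function $m$ is $\Gamma$-periodic, and
$|m(x)|=1$ if and only if $x\in\Gamma$. For $z\in Z$, the matrix
\[
U=3^{-1/2}\big[e^{2\pi i\eps\ip{d}{z}}\big]_{d\in D,\ \eps\in\{0,\pm1\}}
\]
is the Fourier matrix of order $3$, and so is unitary. Applying its transpose
to the unit vector $3^{-1/2}(e^{2\pi i\ip{d}{x}})_{d\in D}$ gives
\begin{equation}\label{eq:qmf}
\sum_{\eps\in\{0,\pm1\}}|m(x+\eps z)|^2=1\qquad(x\in\R^2).
\end{equation}

We recall the completeness test of \cite{JP}. Let $\Lambda$ be an orthogonal
set of a compactly supported probability measure $\nu$, and let $P$ be the
orthogonal projection of $L^2(\nu)$ onto the closed span of
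$\{e_\lambda:\lambda\in\Lambda\}$. Put
\[
F_{\nu,\Lambda}(\xi)=\sum_{\lambda\in\Lambda}|\hat\nu(\xi-\lambda)|^2
=\|Pe_\xi\|^2 .
\]
The last expression shows that $F_{\nu,\Lambda}$ is continuous, is at most $1$,
and equals $1$ on $\Lambda$. Since the $e_\xi$ span a dense subspace,
$\Lambda$ is a spectrum if and only if $F_{\nu,\Lambda}\equiv1$.

\begin{lemma}\label{le:level}
If $\Lambda$ is a spectrum of $\mu$, then $\Lambda-\Lambda$ meets $R^kZ$ for
every $k\ge1$. In particular, $\Lambda$ is infinite.
\end{lemma}

\begin{proof}
Assume that $0\in\Lambda$ and that $\Lambda-\Lambda$ misses $R^kZ$. Let $\nu$ be
the convolution of the $\delta_{M^{-j}D}$ with $j\neq k$, so that
$\hat\mu(\xi)=m(R^{-k}\xi)\hat\nu(\xi)$. Then $\Lambda$ is an orthogonal set of
$\nu$. Choose $\xi$ near $0$ with $\hat\nu(\xi)\neq0$ and $|m(R^{-k}\xi)|<1$. We
have $|\hat\mu(\xi-\lambda)|\le|\hat\nu(\xi-\lambda)|$ for all $\lambda$, with
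strict inequality at $\lambda=0$. Thus
$F_{\mu,\Lambda}(\xi)<F_{\nu,\Lambda}(\xi)\le1$, a contradiction. Finally,
$R^{-k}x\to0$ for every $x$ and $m(0)=1$, so a finite set misses $R^kZ$ for
large $k$.
\end{proof}

Next put
\[
L=\Gamma\cap R^{-1}\Gamma .
\]
This is a lattice, since $\Z^2\subset L\subset\Gamma$. If $x\in L$, then
$R^2x=tRx-\Delta x\in\Gamma$. Similarly, if $z\in Z$ and $Rz\in\Gamma$, then
$R^2z=tRz-\Delta z\in\Gamma$, because $3\mid\Delta$ and $3z\in\Gamma$. Therefore
\begin{equation}\label{eq:L}
RL\subset L\qquad\text{and}\qquad RZ\cap\Gamma\subset L .
\end{equation}

\begin{lemma}\label{le:Q}
Conditions {\rm(ii)} and {\rm(iii)} of Theorem \ref{th:main} are equivalent,
and in {\rm(iii)} one can take $Q^{-1}\in M_2(\Z)$.
\end{lemma}

\begin{proof}
For invertible $Q$ and $M'=QMQ^{-1}$ we have
\begin{equation}\label{eq:conj}
\ip{(M')^{-1}Qd}{s}=\ip{d}{R^{-1}Q^*s}\qquad(d,s\in\R^2).
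\end{equation}
Let $(M',QD,S)$ be a Hadamard triple. Take distinct $s,s'\in S$ and put
$y=Q^*(s-s')$. Then $y\in\Gamma$, since $\ip{d}{y}=\ip{Qd}{s-s'}\in\Z$ for
$d\in D$. By \eqref{eq:conj}, the orthogonality of the columns indexed by $s$
and $s'$ says that $m(R^{-1}y)=0$. So $y\in RZ\cap\Gamma$.

Conversely, let $z\in Z$ with $Rz\in\Gamma$, and choose $Q$ with $Q^*\Z^2=L$.
The inclusions $\Z^2\subset L$, $RL\subset L$ and $L\subset\Gamma$ say,
respectively, that $Q^{-1}$, $M'$ and $QD$ are integral. By \eqref{eq:L}, the
set $S=(Q^*)^{-1}\{0,\pm Rz\}$ lies in $\Z^2$. By \eqref{eq:conj}, the matrix of
Definition \ref{de:adm} for $(M',QD,S)$ is the unitary matrix $U$.
\end{proof}

\section{Proof of Theorem \ref{th:main}: necessity}

The following proposition shows that (i) implies (ii).

\begin{pro}\label{pr:nec}
Suppose that $RZ\cap\Gamma=\emptyset$. Then $\mu$ is not spectral. If also
$3\nmid t$, then every orthogonal set of $\mu$ is finite.
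\end{pro}

\begin{proof}
Put $G=\Gamma+R\Gamma$. By \eqref{eq:CH} we have $RG\subset G$, so $R$ acts on
the group $\R^2/G$. Fix $z\in Z$, and let $u$ and $v=Ru$ be the classes of $z$
and $Rz$ in this group.

If $Rz=g+Rg'$ with $g,g'\in\Gamma$, then $g=R(z-g')\in RZ\cap\Gamma$, which is
excluded. So $v\ne0$, and hence $u\ne0$. As $3z\in\Gamma$, both $u$ and $v$ have
order $3$. By \eqref{eq:CH},
\[
Rv=tv-\Delta u=tv .
\]
Define a homomorphism $\pi:\R^2\to\R^2/G$ by $\pi(\xi)=R^{-1}\xi+G$. Then
\eqref{eq:Z} gives
\begin{equation}\label{eq:pi}
\pi(RZ)=\{\pm u\},\qquad \pi(R^2Z)=\{\pm v\},\qquad
\pi(R^{j+2}Z)=\{\pm t^{j}v\}\quad(j\ge1).
\end{equation}
Let $\Lambda$ be an orthogonal set containing $0$. By \eqref{eq:ft} and
\eqref{eq:pi},
\begin{equation}\label{eq:five}
\pi(\Lambda)\subset\pi(\Lambda-\Lambda)\subset\{0,\pm u,\pm v\}.
\end{equation}

Suppose that $3\nmid t$. Then none of the classes in \eqref{eq:pi} is $0$, so
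$\pi$ is injective on $\Lambda$. Thus $\#\Lambda\le5$, and $\Lambda$ is not a
spectrum by Lemma \ref{le:level}.

Suppose that $3\mid t$. Then $Rv=0\neq Ru$, so the subgroups $\{0,\pm u\}$ and
$\{0,\pm v\}$ meet only in $0$. Consequently none of the classes $\pm u\pm v$
lies in their union. By \eqref{eq:five}, $\pi(\Lambda)$ cannot meet both
$\{\pm u\}$ and $\{\pm v\}$. So $\pi(\Lambda)$, and with it
$\pi(\Lambda-\Lambda)$, lies in one of the two subgroups. By \eqref{eq:pi},
$\Lambda-\Lambda$ misses $R^2Z$ or $RZ$, and $\Lambda$ is not a spectrum by
Lemma \ref{le:level}.
\end{proof}

\begin{pro}\label{pr:inf}
Suppose that $\gcd(\alpha_1,\alpha_2,\beta_1,\beta_2)=1$ and
$2\alpha-\beta\in3\Z^2$. If $RZ\cap\Gamma=\emptyset$, then every orthogonal set
of $\mu$ is finite.
\end{pro}

\begin{proof}
We have $\beta\equiv-\alpha\not\equiv0\pmod{3\Z^2}$. So, for $k\in\Z^2$, the
point $k/3$ lies in $\Gamma$ if $3\mid\ip{\alpha}{k}$ and in $Z$ otherwise, and
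the set $Y=Z\cap\frac13\Z^2$ is nonempty. Now $RY$ lies in
$\frac13\Z^2\subset\Gamma\cup Z$ and misses $\Gamma$, so $RY\subset Y$. If
$3\mid t$, then \eqref{eq:CH} gives $R^2Y\subset\Z^2\cap Y=\emptyset$, which is
absurd. Hence $3\nmid t$, and Proposition \ref{pr:nec} applies.
\end{proof}

\section{Proof of Theorem \ref{th:main}: sufficiency}

It remains to show that (ii) implies (i). One could do this as in \cite{LZWC},
by combining Lemma \ref{le:Q} with the theorem of \cite{DHL}. The direct
argument below avoids that theorem.

Fix $z\in Z$ with $Rz\in\Gamma$, so that $Rz\in L$ by \eqref{eq:L}. For
$\xi\in\R^2$, call the three points
\[
\tau_\eps\xi=R^{-1}\xi-\eps z,\qquad \eps\in\{0,\pm1\},
\]
the \emph{successors} of $\xi$. They are distinct modulo $\Gamma$, hence modulo
$L$, and
\begin{equation}\label{eq:back}
R\tau_\eps\xi\equiv\xi\pmod L .
\end{equation}
Let $\Lambda$ be the set of $\lambda_0\in L$ that begin an infinite sequence
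$\lambda_0,\lambda_1,\ldots$ in $L$ in which each term is followed by one of its
successors. Then $0\in\Lambda$. By \eqref{eq:L} and \eqref{eq:Z},
\begin{equation}\label{eq:self}
\Lambda=\bigcup_{\eps\in\{0,\pm1\}}R(\Lambda+\eps z),
\quad\text{and the union is disjoint.}
\end{equation}

\begin{pro}\label{pr:suf}
The set $\Lambda$ is a spectrum of $\mu$.
\end{pro}

\begin{proof}
Take distinct $\lambda_0,\lambda_0'\in\Lambda$, with sequences
$\lambda_{n+1}=\tau_{\eps_n}\lambda_n$ and
$\lambda'_{n+1}=\tau_{\eps'_n}\lambda'_n$ in $L$. If $\eps_n=\eps_n'$ for all
$n$, then $\lambda_n-\lambda_n'=R^{-n}(\lambda_0-\lambda_0')$ would be nonzero
points of $L$ tending to $0$. So there is a first $n$ with $\eps_n\ne\eps_n'$,
and
\[
R^{-n-1}(\lambda_0-\lambda_0')
=\lambda_{n+1}-\lambda'_{n+1}+(\eps_n-\eps_n')z\in Z .
\]
By \eqref{eq:ft}, $\Lambda$ is an orthogonal set.

Put $F=F_{\mu,\Lambda}$. From \eqref{eq:self}, \eqref{eq:ft} and the
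$\Gamma$-periodicity of $m$ we get
\begin{equation}\label{eq:mean}
F(\xi)=\sum_{\eps}\sum_{\lambda\in\Lambda}
\big|\hat\mu\big(R(\tau_\eps\xi-\lambda)\big)\big|^2
=\sum_\eps|m(\tau_\eps\xi)|^2F(\tau_\eps\xi).
\end{equation}
The three weights sum to $1$ by \eqref{eq:qmf}.

Suppose that $F\not\equiv1$. Choose a norm in which $R^{-1}$ is a strict
contraction. A large closed ball $K$ about $0$ is then mapped into itself by
every $\tau_\eps$, and $\min_KF<1$. Let $E\subset K$ be the nonempty compact set
on which this minimum is attained. It is disjoint from $\Lambda$, where $F=1$.
By \eqref{eq:mean}, every successor of a point of $E$ lies in $E$ or in $Z$, and
at least one lies in $E$.

\emph{Step 1: $E$ is finite.} The lattice $H=\frac1{3q}\Z^2$ contains $Z$, and
$RH\subset H$. If $\xi\in E\setminus H$, then its successor $R^{-1}\xi$ is not
in $H$, and so lies in $E\setminus H$. Iterating gives
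$0=\lim R^{-n}\xi\in E$, although $0\in\Lambda$. Hence $E\subset H\cap K$.

\emph{Step 2: each $\xi\in E$ has exactly one successor $\sigma\xi$ in $E$, and
$\sigma\xi\in\Gamma$.} Let $\bar E$ be the image of $E$ in $\R^2/L$. By
\eqref{eq:back}, $\bar E\subset R\bar E$. Since $\bar E$ is finite, $R$ is
injective on $\bar E$. The three successors of $\xi$ are distinct modulo $L$ and
have the same image under $R$ modulo $L$, so only one of them is in $E$. The
other two are in $Z$. Hence $|m(\sigma\xi)|=1$ by \eqref{eq:qmf}, that is,
$\sigma\xi\in\Gamma$.

\emph{Step 3: $E\subset\Lambda$.} Let $\xi\in E$. By Step 2 and
\eqref{eq:back}, we have $\sigma^2\xi\in\Gamma$ and
$R\sigma^2\xi\in\sigma\xi+L\subset\Gamma$. Thus $\sigma^2\xi\in L$, and so
$\xi\in R^2\sigma^2\xi+L=L$. This proves $E\subset L$. The sequence
$\xi,\sigma\xi,\sigma^2\xi,\ldots$ now shows that $\xi\in\Lambda$.

Step 3 contradicts $E\cap\Lambda=\emptyset$. Therefore $F\equiv1$.
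\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Propositions \ref{pr:nec} and \ref{pr:suf} give (i)$\Leftrightarrow$(ii).
Lemma \ref{le:Q} gives (ii)$\Leftrightarrow$(iii) and the assertion about
$Q^{-1}$. Lemma \ref{le:level} gives (i)$\Rightarrow$(iv), and under the
additional hypotheses Proposition \ref{pr:inf} gives (iv)$\Rightarrow$(ii).
\end{proof}

We finish with two examples concerning the form of the statement, and a remark
on the cases treated in \cite{CL,LW}.

\begin{ex}\label{ex:Q}
The matrix $Q$ cannot be required to be integral. Indeed, if $Q$ is integral
and $(QMQ^{-1},QD,S)$ is a Hadamard triple, then so is $(M,D,Q^*S)$ by
\eqref{eq:conj}, and this forces $RZ\cap\Z^2\ne\emptyset$. Now take $M=3I$,
$\alpha=(1,0)$ and $\beta=(0,3)$. Then $\Gamma=\Z\times\frac13\Z$ and
$Z=\pm(\frac13,-\frac19)+\Gamma$. The set $RZ$ is contained in $\Gamma$, so
$\mu$ is spectral, but $RZ\cap\Z^2=\emptyset$. A similar example appears at the
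end of \cite{LZWC}.
\end{ex}

\begin{ex}\label{ex:gcd}
The normalization of the digits is needed for (iv). Take
$M=\left[\begin{smallmatrix}0&3\\1&0\end{smallmatrix}\right]$, $\alpha=(3,0)$ and
$\beta=(0,3)$, so that $2\alpha-\beta\in3\Z^2$. Here $\Gamma=\frac13\Z^2$,
$Z=\pm(\frac19,-\frac19)+\Gamma$ and $R(x_1,x_2)=(x_2,3x_1)$. Hence
$RZ\cap\Gamma=\emptyset$, and $\mu$ is not spectral. However, $R^2=3I$, and
\eqref{eq:ft} shows that $\{(3^n,-3^n):n\ge0\}$ is an infinite orthogonal set.
In this example $\hat\mu$ has integer zeros and the sets $R^jZ$ are pairwise
disjoint, so the criteria of \cite{WT} and \cite{LZ} mentioned in the
introduction do not apply.
\end{ex}

\begin{re}
The other cases of \eqref{eq:D} follow quickly. Let $3\mid\det(M)$ and
$3\nmid q$. If $\mu$ is spectral, choose $z\in Z$ with $Rz\in\Gamma$. Then
$qz\in Z$ and $qRz\in\Z^2$, so $(M,D,\{0,\pm qRz\})$ is a Hadamard triple. This
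recovers the necessity of admissibility proved in \cite{AHT,LW}.

Now let $3\nmid\det(M)$. If $z\in Z$ and $R^jz\in\Z^2$, then multiplying by the
adjugate of $R^j$ gives $\det(M)^jz\in\Z^2\subset\Gamma$, contrary to
\eqref{eq:Z}. So all zeros of $\hat\mu$ lie in $\frac1{3q}\Z^2\setminus\Z^2$, and
an orthogonal set has at most $9q^2$ elements. This recovers the finiteness
assertion of \cite{CL}.

The argument uses the discreteness of $\Gamma$. It does not address the
question on collinear digits posed at the end of \cite{LZWC}.
\end{re}

\end{document}
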